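\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ld}{\mathrm{ld}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\sym}{\mathbb{S}}

\title{On the homology of random permutation complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X_{m,n}$ be the complex of subwords of $m$ independent uniform permutations of $[n]$. Chach\'olski, Levi and Meshulam conjectured that the expected homological dimension of $X_{2,n}$ is asymptotic to $\gamma\sqrt n$ for some $0<\gamma<1$. We prove this conjecture for every fixed $m\ge 2$, and show that the Betti numbers have a deterministic limit shape: $\beta_k=\exp((f(k/\sqrt n)+o(1))\sqrt n)$ with high probability, for a concave function $f$ that is positive on $(0,\gamma)$. We also prove that the homology of $X_{2,n}$ begins in dimension $(1+o(1))\log n/\log\log n$, and that it is nonzero with high probability in any prescribed dimension between the two thresholds. Finally, we find the order of the probability that a random two-dimensional poset is not $r$-connected, which solves a problem of Meshulam and Moyal.
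\end{abstract}

\section{Introduction}

The directed cliques of a network form a complex of injective words, and the homology of such complexes has been used to study reconstructions of brain tissue \cite{Rei17}. This makes it natural to ask what the homology of a typical complex of injective words looks like. Chach\'olski, Levi and Meshulam \cite{CLM} proposed a random model, in which the complex is generated by a few random permutations. In this paper we describe its asymptotic homology.

We first recall the definitions. Regard $\sigma\in\sym_n$ as the word $\sigma(1)\cdots\sigma(n)$. The \emph{permutation complex} $X(\sigma_1,\ldots,\sigma_m)$ is the order complex of the poset of nonempty words that are subsequences of at least one $\sigma_i$. It is denoted by $X_{m,n}$ when the $\sigma_i$ are independent and uniform. Let $\beta_k(X)$ be the rank of the reduced integral homology group $\tH_k(X)$. Let $\hd(X)$ and $\ld(X)$ be the largest and the smallest $k$ with $\tH_k(X)\neq0$; for acyclic $X$ they are $-1$ and $\infty$. We abbreviate ``with probability tending to $1$'' to w.h.p.

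For $\pi\in\sym_n$ let $Y(\pi)$ be the order complex of the points $(i,\pi(i))$ under the product order. It is shown in \cite[Section 3]{CLM} that
\begin{equation}\label{e:susp}
X(\sigma_1,\sigma_2)\simeq\Sigma Y(\sigma_2^{-1}\sigma_1),
\end{equation}
and that $Y(\pi)$ is contractible or homotopy equivalent to a wedge of spheres. The latter fact was found earlier by Przytycki and Silvero \cite{PS18}. The bound $\limsup E[\hd(X_{2,n})]/\sqrt n\le e/2$ is also proved in \cite{CLM}, where numerical evidence led to the following conjecture.

\begin{conjecture}[{\cite[Conjecture 6.1]{CLM}}]\label{c:clm}
$E[\hd(X_{2,n})]/\sqrt n$ converges to a limit that lies strictly between $0$ and $1$.
\end{conjecture}

The other question asked in \cite{CLM}, whether $\mathbb{RP}^2$ has the homotopy type of a permutation complex, was recently answered in the negative by Govc \cite{Govc}. For the random model, the closest later work is by Meshulam and Moyal, who studied the low dimensions. Let $p_r(n)$ be the probability that $Y(\pi)$ is not $r$-connected, for uniform $\pi\in\sym_n$.

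\begin{theorem}[\cite{MM}]\label{t:mm}
For each $r\geq 0$ there are $c_r,C_r>0$ such that, for large $n$,
\[
c_r\frac{(\log n)^r}{n}\le p_r(n)\le C_r\frac{(\log n)^{2r}}{n}.
\]
\end{theorem}

\noindent
They asked for the gap to be closed, and expected the lower bound to be nearer the truth.

Our main result proves Conjecture \ref{c:clm} and determines the exponential order of the Betti numbers on the scale $k\asymp\sqrt n$.

\begin{theorem}\label{t:main}
There exist a constant $0<\gamma<1$ and a continuous concave function $f$ on $[0,\gamma]$, positive on $(0,\gamma)$, such that the following hold for every fixed $m\ge2$.
\begin{itemize}
\item[(a)] $E\,|\hd(X_{m,n})/\sqrt n-\gamma|\to0$.
\item[(b)] For every $\varepsilon>0$, w.h.p.\ all integers $\varepsilon\sqrt n\le k\le(\gamma-\varepsilon)\sqrt n$ satisfy
\[
\left|\frac{\log\beta_k(X_{m,n})}{\sqrt n}-f\Big(\frac{k}{\sqrt n}\Big)\right|\le\varepsilon .
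\]
\end{itemize}
\end{theorem}

Our second result gives the matching threshold at the bottom. Write $\ell_n=\log n/\log\log n$.

\begin{theorem}\label{t:low}
$~$
\begin{itemize}
\item[(a)] $\ld(X_{2,n})/\ell_n\to1$ in probability.
\item[(b)] If $\varepsilon>0$ and $k=k(n)$ satisfies $(1+\varepsilon)\ell_n\le k\le(\gamma-\varepsilon)\sqrt n$, then w.h.p.\ $\tH_k(X_{2,n})\ne0$.
\end{itemize}
\end{theorem}

\noindent
One half of (a) comes from an estimate that also closes the gap in Theorem \ref{t:mm}.

\begin{proposition}\label{p:first}
There is a constant $C$ such that $E[\beta_k(X_{2,n})]\le C^k(\log n)^{k-1}/n$ for all $1\le k\le n/4$. Consequently $p_r(n)=\Theta((\log n)^r/n)$ for every fixed $r\ge0$.
\end{proposition}

Like Hammersley's treatment of increasing subsequences \cite{Ham72}, our proofs take place in a Poisson process. The difficulty is that homology is not monotone, and a single added point can make the complex contractible. We represent the spheres of $X_{2,n}$ by paths of empty boxes, and replace superadditivity by a renewal argument for rules that build such paths. To prove $\gamma<1$ we compare the paths with increasing subsequences, and make the comparison strict by resampling, in the spirit of van den Berg and Kesten \cite{BK93}.

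Section \ref{s:paths} sets up the correspondence between spheres and paths. Section \ref{s:rules} introduces rules and defines $\gamma$ and $f$, and Section \ref{s:complete} shows that $X_{2,n}$ is rarely contractible. Theorem \ref{t:main} is proved in Section \ref{s:shape}, except for the inequality $\gamma<1$, which is the subject of Section \ref{s:strict}. Section \ref{s:low} contains the proofs of Proposition \ref{p:first} and Theorem \ref{t:low}. Some open problems are collected in Section \ref{s:con}.

\section{Spheres and Paths}\label{s:paths}

Write $x(z),y(z)$ for the coordinates of $z\in\mathbb R^2$, and call $y(z)$ its height. We write $z<z'$, and say that $z'$ is \emph{above} $z$, if both coordinates of $z'$ are strictly larger. In this case $(z,z')$ is the open box with these corners. The coordinatewise maximum and minimum are denoted by $\vee$ and $\wedge$.

A \emph{configuration} is a subset $\omega$ of $Q=(0,\infty)^2$ with finitely many points in each bounded set, and at most one on each horizontal or vertical line. A finite configuration, read from left to right, determines a permutation $\pi$, its \emph{pattern}. Its order complex $Y(\omega)$ is isomorphic to $Y(\pi)$.

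\begin{definition}
A \emph{ladder} of length $k\geq 0$ in $\omega$ is a sequence $z_0<z_1<\cdots<z_k$ such that each box $(z_{i-1},z_i)$ has a point $p_i\in\omega$ in the interior of its top side and a point $q_i\in\omega$ in the interior of its right side. A \emph{path} is a ladder whose open boxes contain no point of $\omega$, and a \emph{step} is a path of length $1$. A path is \emph{complete} if no point of $\omega$ is above $z_k$. Ladders start at $z_0=0$ unless stated otherwise.
\end{definition}

Note that $z_i=p_i\vee q_i$. Through the \emph{pairs} $\{p_i,q_i\}$, ladders of length $k$ correspond to occurrences of the pattern $2143\cdots(2k)(2k-1)$. These are the $k$-alternating sequences of \cite{CLM}.

The next proposition is an unrolled form of the recursion in \cite[Theorem 3.4]{CLM}. The cover used in its proof also appears in \cite[Section 2]{MM}.

\begin{proposition}\label{p:paths}
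For a finite configuration $\omega$, the space $\Sigma Y(\omega)$ is homotopy equivalent to a wedge with one sphere $S^k$ for each complete path of length $k$. An empty wedge is a point.
\end{proposition}

\begin{proof}
Let $Y_z$ be the order complex of the points of $\omega$ above $z$. We prove the statement for $\Sigma Y_z$ and paths from $z$, by induction on the number of these points. If there are none, then $\Sigma Y_z=S^0$, and the only complete path has length $0$.

Otherwise let $u_1,\ldots,u_r$ be the minimal points above $z$, from left to right. The steps from $z$ end exactly at the points $c_i=u_{i-1}\vee u_i$, $2\le i\le r$. Indeed, the box $(z,p\vee q)$ of an incomparable pair above $z$ is empty if and only if $p$ and $q$ are minimal and no minimal point lies between them. Let $C_i$ be the cone formed by the chains of points $\ge u_i$. These cones cover $Y_z$, and
\[
C_i\cap(C_1\cup\cdots\cup C_{i-1})=Y_{c_i}\subset C_{i-1}.
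\]
So $C_i$ is attached along a subcomplex that is empty or null-homotopic in the union of the earlier cones. Hence $Y_z\simeq\bigvee_{i=2}^r\Sigma Y_{c_i}$. Suspending and applying the induction hypothesis finishes the proof.
\end{proof}

Let $\Pi$ be a Poisson process of intensity $1$ on $Q$. Null events will be ignored. We use the Mecke formula \cite{LP} to compute expected numbers of tuples of points. We also use the strong Markov property \cite{Zuy06}: if $\Pi$ is exposed along an increasing family of regions up to a stopping time, then it is conditionally Poisson off the exposed region.

Put $t=\sqrt n$. Let $\omega_n$ consist of the $n$ lowest points of $\Pi$ in the strip $0<x<t$, and let $\tau_n$ be the largest of their heights. Then $\tau_n$ has mean $t$ and variance $1$, and the pattern of $\omega_n$ is uniform in $\sym_n$. By \eqref{e:susp} and Proposition \ref{p:paths} we may assume that
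\begin{equation}\label{e:betti}
\beta_k:=\beta_k(X_{2,n})=\#\{\text{complete paths of length $k$ in }\omega_n\}.
\end{equation}
A path of $\Pi$ ending at $z$ is a path of $\omega_n$ whenever $x(z)<t$ and $y(z)\le\tau_n$.

\begin{lemma}\label{l:unif}
Let $z$ be a random point and let $H_z=\{u>z:x(u)<t\}$. Suppose that $\Pi\cap H_z$ is Poisson, conditionally on $z$ and $\Pi\setminus H_z$. Let $N'$ be the number of points of $\omega_n$ above $z$. Then, conditionally on $z$, $\Pi\setminus H_z$ and $N'$, these points have a uniform pattern.
\end{lemma}

\begin{proof}
They are the $N'$ lowest points of $\Pi\cap H_z$. The number $N'$ depends on $\Pi\cap H_z$ only through the heights of its points, and their $x$-coordinates are i.i.d.\ and independent of the heights.
\end{proof}

\section{Rules for Building Paths}\label{s:rules}

We begin by showing that a single step suffices to leave an empty box, at a bounded expected cost.

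\begin{lemma}\label{l:exit}
Let $a,b\ge0$, let $B_s=(0,a+s]\times(0,b+s]$, and condition $\Pi$ to have no point in $B_0$. Let $S$ be the least $s$ such that some step from $0$ ends in $B_s$. Then $E[S]\le4$.
\end{lemma}

\begin{proof}
If $S>s$, then $\Pi\cap B_s$ is empty or has a least point. The first event has probability at most $e^{-s^2}$. If $(x,y)$ is a least point, then the subsets $(0,x)\times(b,b+s)$ and $(a,a+s)\times(0,y)$ of $B_s\setminus B_0$ contain no point. Therefore
\[
\Pr[S>s]\le e^{-s^2}+\int_Qe^{-s\max(x,y)}\,dx\,dy\le 3/s^2,
\]
and $E[S]\le2\sqrt3$.
\end{proof}

The step that ends in $B_S$ will be called the \emph{exit step}. Its endpoint $z$ is on the top or right side of $B_S$, so $z+Q$ is disjoint from $B_S$. For any $z$ write $\Pi_z=\Pi\setminus(z+Q)$ and $\Pi^z=(\Pi-z)\cap Q$.

\begin{definition}
A \emph{rule} $\rho$ is a measurable function $(z,k,N)$ of $\Pi$ such that:
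\begin{itemize}
\item[(R1)] $k,N\ge1$, and $\Pi$ has at least $N$ paths of length $k$ from $0$ to $z$;
\item[(R2)] $\Pi^z$ has the law of $\Pi$ and is independent of $(z,k,N,\Pi_z)$;
\item[(R3)] $x(z)$, $y(z)$, $k$ and $\log N$ have finite expectations.
\end{itemize}
The \emph{size} of $\rho$ is $T=(E[x(z)]\,E[y(z)])^{1/2}$, and its \emph{yield} is $(E[k],E[\log N])/T$. The rule is \emph{balanced} if $E[x(z)]=E[y(z)]$.
\end{definition}

The maps $(x,y)\mapsto(Lx,y/L)$ preserve paths and the law of $\Pi$. Conjugating by one of them makes any rule balanced without changing its size or yield. By Lemma \ref{l:exit} and the strong Markov property, the exit step for $a=b=0$ defines a balanced rule $\rho_0$ with $k=N=1$.

To \emph{concatenate} two rules, apply the second one to $\Pi^z$, where $z$ is the endpoint of the first. The result $(z+z',k+k',NN')$ is a rule. Iterating a rule produces i.i.d.\ increments. So if $\rho$ is balanced, with size $T$ and yield $(\kappa,s)$, and $u>0$, then the concatenation of $\lfloor ut/T\rfloor$ copies of $\rho$ satisfies
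\begin{equation}\label{e:lln}
\tfrac1t\,(x(z),y(z),k,\log N)\to u\,(1,1,\kappa,s)\quad\text{in probability as }t\to\infty .
\end{equation}

Let $\rho[t]$ be obtained by iterating $\rho$ until the first endpoint with $x(z)\ge t$. This is again a rule: (R2) follows by summing over the possible numbers of iterations, and (R3) follows from Wald's identity. For $\rho[t]$ we have
\begin{equation}\label{e:L1}
\tfrac1t\,(x(z),y(z),k,\log N)\to(1,1,\kappa,s)\quad\text{in }L^1 .
\end{equation}
Indeed, the four coordinates are nonnegative, they converge almost surely by the strong law, and their means converge by Wald's identity and the elementary renewal theorem.

The following lemma turns any family of spheres, however unlikely it is to occur, into part of a rule.

\begin{lemma}\label{l:switch}
Let $\rho$ be a balanced rule and let $A$ be an event determined by $\omega_n$. On $A$, choose $(z^*,k^*,N^*)$ as a function of $\omega_n$, so that at least $N^*\geq 1$ complete paths of length $k^*$ in $\omega_n$ end at $z^*$. Then there is a rule that agrees with $\rho[t]$ off $A$, and on $A$ has the form $(z,k^*+1,N^*)$. Here $z$ is reached by a step from $z^*$, and $z\le(t+S,\tau_n+S)$ with $E[S\mid\omega_n]\le4$.
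\end{lemma}

\begin{proof}
Given $\omega_n$, the process is Poisson outside $D=(0,t)\times(0,\tau_n]$. On $A$, no point of $\Pi\cap D$ is above $z^*$. Take the exit step from $z^*$, with $(a,b)=(t,\tau_n)-z^*$. The quadrant above its endpoint misses both $D$ and the region exposed to find the step. This gives (R2) conditionally on $A$. For the endpoint $z$ of $\rho[t]$, the configuration $\omega_n$ is a function of $\Pi_z$. So (R2) for $\rho[t]$ remains true conditionally on the complement of $A$. Conditions (R1) and (R3) are immediate.
\end{proof}

As a first application we construct a rule with adjustable length. The points of the permutation $5214376$ admit the two complete paths
\[
0<(2,5)<(7,7)\qquad\text{and}\qquad 0<(3,2)<(5,4)<(7,7).
\]
Apply Lemma \ref{l:switch} with $\rho=\rho_0$, $n=7$, $k^*=2$ and $N^*=1$, where $A$ is the event that $\omega_7$ has this pattern. Let $\rho_1$ be the resulting rule, rescaled to be balanced. Denote its size by $T_1$ and its yield by $(\kappa_1,0)$.

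Call an outcome of $\rho_1$ \emph{flexible} if its endpoint is also reached by a path of length $k+1$. This event is determined by $(z,k,\Pi_z)$ and has probability $\phi>0$. So the iterations of $\rho_1$ are flexible independently of each other. If a sequence of iterations has total length $k_0$, and $J$ of them are flexible, then
\begin{equation}\label{e:flex}
\text{the last endpoint is reached by at least $\tbinom Ji$ paths of length $k_0+i$, for $0\le i\le J$.}
\end{equation}

\begin{lemma}\label{l:K}
The closure $K\subset[0,\infty)^2$ of the set of yields of all rules is compact and convex. It contains $(0,0)$ and a point with both coordinates positive.
\end{lemma}

\begin{proof}
Concatenate $i$ copies of one balanced rule, of size $T$, with $j$ copies of another, of size $T'$. The resulting yield is the average of the two yields, with weights proportional to $iT$ and $jT'$. Hence $K$ is convex. Concatenating the conjugates of $\rho_0$ with parameters $L$ and $1/L$, and letting $L\to\infty$, shows that $(0,0)\in K$. Next run $\rho_1$ twice, and replace $(k,N)$ by $(k+1,2)$ if both runs are flexible. By \eqref{e:flex} this is a rule, and both coordinates of its yield are positive.

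Finally, the expected number of ladders of length $k$ in $(0,t)^2$ is $t^{4k}/(2k)!^2$, and
\[
\sum_k e^k\frac{t^{4k}}{(2k)!^2}\le\exp(2e^{1/4}t)\le e^{3t}.
\]
By Markov's inequality and \eqref{e:lln} with $u<1$, every yield satisfies $\kappa+s\le3$.
\end{proof}

We now define
\[
\gamma=\max\{\kappa:(\kappa,s)\in K\},\qquad f(\kappa)=\max\{s:(\kappa,s)\in K\}\quad(0\le\kappa\le\gamma).
\]
By Lemma \ref{l:K}, $\gamma>0$ and $f$ is concave and upper semicontinuous, hence continuous. It is nonnegative and not identically zero, hence positive on $(0,\gamma)$.

\section{Completing a Path}\label{s:complete}

A path contributes to homology only if it can be extended to a complete one. To find extensions we use a walk that moves quickly towards the line $x=t$.

\begin{lemma}\label{l:walk}
Let $z$ be a fixed point with $d_0=t-x(z)>\eta>0$. By exposing $H_z$ from the bottom up, one can find a path from $z$ to a point $z'$ such that:
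\begin{itemize}
\item[(i)] nothing higher than $z'$ has been exposed;
\item[(ii)] $t-x(z')$ is uniform on $(0,\eta)$;
\item[(iii)] the expected length of the path is $1+\log(d_0/\eta)$;
\item[(iv)] $E[(y(z')-y(z))^{1/2}]\le6\eta^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
From the current point $v$, let $q$ be the lowest point of $\Pi\cap H_v$, and let $p$ be the lowest point of $\Pi\cap H_v$ to the left of $q$. Then there is a step from $v$ to $p\vee q$. Repeat until the distance to the line $x=t$ is less than $\eta$.

Let $d_j$ be this distance after $j$ steps. Then $d_{j+1}=U_jd_j$, and the height gained in the same step is $(V_j+V_j'/(1-U_j))/d_j$. Here the $U_j$ are uniform on $(0,1)$, the $V_j,V_j'$ are standard exponential, and all are independent. The numbers $\log(d_0/d_j)$, $j\geq 1$, form a Poisson process of rate $1$, which gives (ii) and (iii). It also gives
\[
E\sum_{j:\,d_j>\eta}d_j^{-1/2}=d_0^{-1/2}+\int_\eta^{d_0}u^{-3/2}\,du\le2\eta^{-1/2}.
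\]
Since the square root is subadditive and $E[(V_j+V_j'/(1-U_j))^{1/2}]\le3$, we obtain (iv).
\end{proof}

\begin{proposition}\label{p:complete}
W.h.p.\ $\omega_n$ has a complete path. Equivalently, $X_{2,n}$ is w.h.p.\ not contractible.
\end{proposition}

\begin{proof}
Let $\bar q$ be the upper limit of the probability that $\omega_n$ has no complete path, and fix $0<\delta<1/2$. We make two attempts.

First run the walk of Lemma \ref{l:walk} from $0$, with $\eta=300/t$. By (iv), its endpoint $z'$ has height at most $t/2$ with probability at least $1-6/\sqrt{150}>1/2$. Let $F$ be the event that this happens and that $H_{z'}$ contains no point of height at most $(1-\delta)t$. Then $\Pr[F]\ge c_0:=e^{-300}/2$, and $F$ is determined by the points of height at most $(1-\delta)t$. On $F$ the walk is a complete path of $\omega_n$, unless $|\tau_n-t|\ge\delta t$ or there is a point in $(t-\eta,t)\times[(1-\delta)t,(1+\delta)t]$. These exceptions have probability at most $600\delta+o(1)$.

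Second, iterate $\rho_0$ until the endpoint $z$ has height at least $(1-\delta)t$. As for $\rho_0[t]$, this is a rule, and $z/t\to(1-\delta,1-\delta)$. So the number $N'$ of points of $\omega_n$ above $z$ tends to infinity in probability. The event $F$ is determined by $\Pi\setminus H_z$. By Lemma \ref{l:unif}, the probability that $F$ fails and $\omega_n$ has no complete path from $z$ is at most $(1-c_0)\bar q+o(1)$.

Together these give $\bar q\le600\delta+(1-c_0)\bar q$. Letting $\delta\to0$ we get $\bar q=0$.
\end{proof}

A path in a configuration is no longer than its longest increasing subsequence. For a uniform pattern of size $N'$ the latter is w.h.p.\ at most $3\sqrt{N'}$. We have therefore proved the following.

\begin{lemma}\label{l:finish}
In the setting of Lemma \ref{l:unif}, suppose that $N'\to\infty$ in probability. Then w.h.p.\ $\omega_n$ has a complete path from $z$ of length at most $3\sqrt{N'}$. \qed
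\end{lemma}

\section{The Limit Shape}\label{s:shape}

We first treat $m=2$, using the coupling \eqref{e:betti}.

\begin{proposition}\label{p:upper}
For every $\varepsilon>0$, w.h.p.\ all $k$ with $\beta_k>0$ have $(k,\log\beta_k)/t$ within distance $\varepsilon$ of $K$.
\end{proposition}

\begin{proof}
Fix a linear functional $\psi$ on $\mathbb R^2$, and put $h=\max_K\psi\ge0$. For $\varepsilon>0$, let $A$ be the event that $\beta_k>0$ and $\psi(k,\log\beta_k)>(h+\varepsilon)t$ for some $k$. The compact convex set $K$ can be approximated from outside by polygons, so it suffices to show that $\Pr[A]\to0$.

Fix $\delta>0$ and a balanced rule $\rho$ on whose yield $\psi$ is at least $h-\delta$. On $A$, let $k^*$ be the least $k$ that witnesses the event. There are at most $n^2$ possible endpoints of paths in $\omega_n$. So some $z^*$ is the endpoint of at least $N^*=\lceil\beta_{k^*}/n^2\rceil$ complete paths of length $k^*$.

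Consider the rule $(z,k,N)$ given by Lemma \ref{l:switch}. By \eqref{e:L1} and $E|\tau_n-t|\le1$, both $E[x(z)]$ and $E[y(z)]$ are at most $t+o(t)$. The yield of this rule belongs to $K$, so
\[
E[\psi(k,\log N)]\le ht+o(t).
\]
On the other hand, $\log N^*=\log\beta_{k^*}+O(\log n)$, and \eqref{e:L1} gives
\[
E[\psi(k,\log N)]\ge(h+\varepsilon)t\Pr[A]+(h-\delta)t\,(1-\Pr[A])-o(t).
\]
Hence $\limsup\Pr[A]\le\delta/\varepsilon$. As $\delta$ was arbitrary, $\Pr[A]\to0$.
\end{proof}

\begin{proposition}\label{p:lower}
For every $\varepsilon>0$, w.h.p.\ $\log\beta_k\ge(f(k/t)-\varepsilon)t$ for all $\varepsilon t\le k\le(\gamma-\varepsilon)t$.
\end{proposition}

\begin{proof}
Put $c=\phi/T_1$. Let $\eta>0$ be small, and put $\zeta=c\eta/12$ and $\theta=1-\eta-\zeta$. Let $\rho$ be a balanced rule with size $T$ and yield $(\kappa,s)$. Concatenate $\lfloor\theta t/T\rfloor$ copies of $\rho$ with $\lfloor\eta t/T_1\rfloor$ copies of $\rho_1$. Call the result $(z,k_0,N)$, and let $J$ be the number of flexible runs of $\rho_1$. In probability,
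\[
\frac zt\to(1-\zeta,1-\zeta),\qquad\frac{k_0}t\to u:=\theta\kappa+\eta\kappa_1,\qquad\frac Jt\to c\eta,\qquad\frac{\log N}t\to\theta s .
\]
By \eqref{e:flex}, each length between $k_0$ and $k_0+J$ is attained by at least $N$ paths from $0$ to $z$. There are $(\zeta^2+o(1))n$ points of $\omega_n$ above $z$. So by Lemma \ref{l:finish}, w.h.p.\ there is a complete path from $z$ of length at most $(c\eta/4+o(1))t$. Appending it, we find that w.h.p.
\begin{equation}\label{e:window}
\log\beta_k\ge(\theta s-\eta)t\qquad\text{whenever}\qquad u+c\eta/3\le k/t\le u+2c\eta/3 .
\end{equation}

The yields are dense in $K$. So we can choose finitely many rules $\rho$ whose yields are within $\eta$ of the graph of $f$, and whose values of $\kappa$ come within $c\eta/6$ of every point of $[0,\gamma]$. The corresponding intervals in \eqref{e:window} cover $[C\eta,\gamma-C\eta]$, and each is within $C\eta$ of its $\kappa$, for a constant $C$ independent of $\eta$. Since $f$ is uniformly continuous, the proposition follows by taking $\eta$ small.
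\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}, except for $\gamma<1$]
For $m=2$, Propositions \ref{p:upper} and \ref{p:lower} give (b), and show that $\hd/\sqrt n\to\gamma$ in probability.

Now let $m\geq 2$ be arbitrary. By a theorem of Farmer \cite{Far78} (see \cite[Theorem 1.3]{CLM}), the homology of $X=X(\sigma_1,\ldots,\sigma_m)$ is computed by a chain complex $A(X)$. In degree $p$ it is freely generated by the words of $X$ of length $p+1$, and its boundary map is the alternating sum of deletions. Let $A^i$ be the subcomplex spanned by the subwords of $\sigma_i$. It is the chain complex of a simplex.

Let $L_r$ be the largest length of a word that lies in $r$ of the $m$ permutations, with $L_r=0$ if $r>m$. In degrees $p\ge L_3$ the sequence
\[
0\to\bigoplus_{i<j}(A^i\cap A^j)\to\bigoplus_iA^i\to A(X)\to0
\]
is exact. Applying this to $X$ and to each $X(\sigma_i,\sigma_j)$ gives
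\begin{equation}\label{e:pairs}
H_k(X)\cong\bigoplus_{i<j}H_{k-1}(A^i\cap A^j)\cong\bigoplus_{i<j}H_k(X(\sigma_i,\sigma_j))\qquad(k\ge L_3+2).
\end{equation}
The union bound gives
\[
\Pr[L_r\ge l]\le\binom mr\binom nl\,l!^{\,1-r}\le m^r\Big(\frac{e^rn}{l^r}\Big)^l .
\]
So w.h.p.\ $L_3\le3n^{1/3}$. By \eqref{e:pairs}, part (b) and the convergence of $\hd/\sqrt n$ in probability extend to all fixed $m$. Finally, $A(X)=\bigoplus_iA^i$ in degrees $p\ge L_2$, so $\hd(X)\le L_2$. The bound for $r=2$ shows that $L_2/\sqrt n$ is uniformly integrable, and (a) follows.
\end{proof}

\section{The Inequality $\gamma<1$}\label{s:strict}

For a finite configuration, let $\alpha$ be the largest length of a ladder and let $\lambda$ be the largest length of an increasing subsequence. We will show that $E[\alpha]\le E[\lambda]/2$, and that the longest paths are shorter than $\alpha$ by a constant factor.

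Let $\oplus$ denote the direct sum of patterns. The next lemma is not new. It follows from results on transversals of skew shapes \cite{BP15,JK}, by a method going back to \cite{BWX}. We include a short proof.

\begin{lemma}\label{l:swap}
For any patterns $\mu,\nu$, possibly empty, at least as many $\pi\in\sym_n$ avoid $\mu\oplus21\oplus\nu$ as avoid $\mu\oplus12\oplus\nu$.
\end{lemma}

\begin{proof}
Regard $\pi$ as a subset of $[n]^2$. Let $U(\pi)$ be the set of $z\in[n]^2$ such that the points of $\pi$ that are $<z$ contain $\mu$. Let $V(\pi)$ be the set of $z$ such that the points $>z$ contain $\nu$. Then $U$ is closed upwards and $V$ is closed downwards. Put $\Omega=U\cap V$.

Suppose that $\pi'$ agrees with $\pi$ outside $\Omega(\pi)$. If $z$ is a minimal element of $U(\pi)$, or if $z\notin U(\pi)$, then no position $<z$ belongs to $\Omega(\pi)$. So $\pi$ and $\pi'$ have the same points $<z$. It follows that $U(\pi')=U(\pi)$, and likewise $V(\pi')=V(\pi)$. Agreeing outside $\Omega$ is therefore an equivalence relation on $\sym_n$.

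If $\pi$ avoids $\mu\oplus12\oplus\nu$, then its points in $\Omega$ form a decreasing sequence. Their rows and columns are determined by the class of $\pi$, so each class has at most one such member.

On the other hand, suppose that $\pi$ contains $\mu\oplus21\oplus\nu$, with $p,q$ in the role of $21$. Then $p\wedge q\in U$ and $p\vee q\in V$, so $p$, $q$, $p\wedge q$ and $p\vee q$ all lie in $\Omega$. Replacing $p,q$ by $p\wedge q,p\vee q$ gives a member of the same class with fewer inversions. Thus each class has at least one member that avoids $\mu\oplus21\oplus\nu$.
\end{proof}

Applying the lemma $k$ times shows that $\Pr[\alpha\ge k]\le\Pr[\lambda\ge2k]$ for a uniform permutation. In this section let $t\to\infty$ through the integers, and let $\omega=\Pi\cap(0,t)^2$. By the theorem of Logan--Shepp and Vershik--Kerov \cite{LS77,VK77}, $E[\lambda]\sim2\sqrt N$ for a uniform permutation of size $N$. Hence
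\begin{equation}\label{e:alpha}
E[\alpha(\omega)]\le(1+o(1))\,t .
\end{equation}

To make this bound strict for paths, we use a quantity that lies between paths and ladders. A box of a ladder is \emph{occupied} if it contains a point of the configuration. The \emph{score} of a ladder is its length minus half the number of its occupied boxes. Let $W(\omega)$ be the maximal score, and call the ladders that attain it \emph{optimal}. Paths have no occupied boxes, so \eqref{e:lln} gives
\begin{equation}\label{e:W}
W(\omega)\ge(\gamma-o(1))\,t\quad\text{w.h.p.}
\end{equation}

Divide $(0,t)^2$ into open square \emph{cells} of side $\delta=1/400$. Let $g=213\oplus\cdots\oplus213$, with $13$ summands.

\begin{lemma}\label{l:plant}
Suppose that the cell $C$ is contained in a box of an optimal ladder of $\omega$. Let $\omega'$ agree with $\omega$ outside $C$, and let $\omega'\cap C$ have pattern $g$. Then every optimal ladder of $\omega'$ has an occupied box contained in $C$.
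\end{lemma}

\begin{proof}
Let $C$ lie in the $i$-th box of an optimal ladder of $\omega$. Replace its $i$-th pair by the $13$ inversions of $\omega'\cap C$. This gives a ladder of $\omega'$. We lose at most $1$ for the old box and at most $1/2$ for the box after it, and we gain at least $13/2$. So $W(\omega')\ge W(\omega)+5$.

Now take a ladder of $\omega'$ with no occupied box contained in $C$. If two of its pairs meet $C$, then every pair between them lies in $C$. Two consecutive pairs cannot both lie in $C$. They would be the inversions of two summands of $g$, and the box between their maxima would lie in $C$ and contain the third point of the earlier summand. So the pairs that meet $C$ are consecutive, and there are at most three of them.

Deleting these pairs leaves a ladder of $\omega$ with no pair meeting $C$. At most two of its boxes meet $C$, since a pair between the first and the last of three such boxes would lie in $C$. In passing to this ladder of $\omega$ we lose at most $3$ for the deleted pairs, at most $1/2$ for the box after them, and at most $1$ for the boxes meeting $C$. The original ladder thus has score at most $W(\omega)+9/2$, and is not optimal for $\omega'$.
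\end{proof}

\begin{proposition}
$\gamma<1$.
\end{proposition}

\begin{proof}
We may assume that $\gamma>1/2$. By \eqref{e:W}, w.h.p.\ every optimal ladder has length at least $t/2$.

Call a box \emph{thin} if one of its sides is shorter than $2\delta$. Any other box contains a cell. By the Mecke formula, the side lengths $(a_i,b_i)$ of the boxes of ladders of length $k$ have intensity $\prod_ia_ib_i\,da_i\,db_i$. Inside $(0,t)^2$ we have $e^{2t}\prod_ie^{-a_i-b_i}\ge1$. The integral of $abe^{-a-b}$ over $Q$ is $1$, and its integral over $\{\min(a,b)<2\delta\}$ is at most $4\delta^2$. So the expected number of ladders of length $k$ with at least $k/2$ thin boxes is at most
\[
e^{2t}\,2^k(4\delta^2)^{k/2}=e^{2t}\,100^{-k}.
\]
The sum of this over $k\ge t/2$ tends to $0$. Hence w.h.p.\ at least $t/4$ cells are contained in boxes of an optimal ladder.

Let $\phi_0>0$ be the probability that the points of $\Pi$ in a given cell have pattern $g$. Resample $\Pi$ independently inside a cell $C$. This preserves the law of $\omega$, so by Lemma \ref{l:plant}
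\[
\Pr[\text{every optimal ladder has an occupied box in }C]\ge\phi_0\Pr[C\text{ lies in a box of an optimal ladder}].
\]
Choose an optimal ladder measurably, and let $d$ be the number of its occupied boxes. Summing over $C$ gives $E[d]\ge(\phi_0/4-o(1))t$. Since $\alpha\ge W+d/2$, it follows from \eqref{e:alpha} and \eqref{e:W} that $\gamma+\phi_0/8\le1$.
\end{proof}

\noindent
This completes the proof of Theorem \ref{t:main}.

\section{Low Dimensional Homology}\label{s:low}

\begin{proof}[Proof of Proposition \ref{p:first}]
We count complete paths of length $k$ among $n$ uniform points in the unit square. Let $(a_i,b_i)=z_i-z_{i-1}$ for $1\le i\le k+1$, where $z_{k+1}=(1,1)$. Once the $2k$ points $p_i,q_i$ are chosen, the remaining $n-2k\ge n/2$ points must avoid $k+1$ disjoint boxes. Using $ue^{-u/2}\le2e^{-u/4}$, we get
\[
E[\beta_k]\le\int\prod_{i=1}^kn^2a_ib_i\prod_{i=1}^{k+1}e^{-na_ib_i/2}\le(2n)^k\int\prod_{i=1}^{k+1}e^{-na_ib_i/4}.
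\]
The integrals are over nonnegative $a_i,b_i$ with $\sum a_i=\sum b_i=1$. The measure is Lebesgue measure in any $k$ of the $a_i$ and any $k$ of the $b_i$. Note that
\[
I:=\int_{[0,1]^2}e^{-nab/4}\,da\,db\le\frac{4(1+\log n)}n .
\]

The domain is covered by the $(k+1)^2$ parts on which $a_i,b_j\ge1/(k+1)$ for given $i,j$. On such a part we integrate over all variables other than $a_i$ and $b_j$. If $i\ne j$, the $i$-th and $j$-th factors contribute at most $4(k+1)/n$ each, and the others contribute at most $I^{k-1}$ together. If $i=j$, the $i$-th factor is at most $e^{-n/(4(k+1)^2)}\le32(k+1)^4/n^2$, and the others contribute at most $I^k$. Summing gives the stated bound on $E[\beta_k]$.

Since $Y(\pi)$ is contractible or a wedge of spheres, \eqref{e:susp} gives $p_r(n)\le\sum_{k=1}^{r+1}E[\beta_k]=O((\log n)^r/n)$. The matching lower bound is in Theorem \ref{t:mm}.
\end{proof}

Summing over $k\le(1-\varepsilon)\ell_n$ shows that w.h.p.\ $\ld(X_{2,n})>(1-\varepsilon)\ell_n$. Part (a) of Theorem \ref{t:low} therefore reduces to the next proposition. Each point has about $\log n$ available steps, spread over all scales, and we let them branch. The same mechanism governs distances in long-range percolation when the exponent equals the dimension \cite{CGS,Wu}.

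\begin{proposition}\label{p:short}
W.h.p.\ $\omega_n$ has a complete path of length at most $(1+o(1))\ell_n$.
\end{proposition}

\begin{proof}
Put
\[
R=\exp\Big(\frac{\log n}{(\log\log n)^2}\Big),\qquad a=\frac t{\log n},\qquad w=\frac Ra,\qquad b=\Big\lfloor\frac{\log R}4\Big\rfloor .
\]
Note that $R$ grows faster than any power of $\log n$. Let $G$ be the largest even integer with $b^G\le n/R^4$. For large $n$,
\begin{equation}\label{e:par}
G=(1+o(1))\ell_n,\qquad b^G\ge n/R^5,\qquad b^Gw^2\le(\log n)^2/R^2 .
\end{equation}

\medskip\noindent\emph{Step 1: branching.}
For $0\le j\le G$ we construct a set $Z_j$ of $b^j$ endpoints of paths of length $j$, starting from $Z_0=\{0\}$. For even $j$, the \emph{window} of $z\in Z_j$ is $z+(0,a)\times(0,w)$, and its \emph{lane} is the horizontal band $y(z)<y<y(z)+w$. For odd $j$, interchange the coordinates. Let $P_j$ consist of the origin and the points of $\Pi$ in the windows of $Z_0,\ldots,Z_{j-1}$. We maintain the following property.

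\begin{quote}
$(*)$ The lanes of $Z_j$ are pairwise disjoint, miss all earlier lanes parallel to them, and contain no point of $P_j$.
\end{quote}

Suppose that $Z_j$ has been constructed and that $j<G$ is even; the odd case is symmetric. Expose the windows of $Z_j$. By $(*)$, such a window meets only the vertical ones among the earlier windows. The overlap has area at most $2b^Gw^2$ and contains no point of $\Pi$. So, given the past, the content of the window is within total variation distance $2(\log n)^2/R^2$ of a Poisson process in a rectangle of area $R$.

The number of minimal elements among $N$ uniform points is a sum of independent Bernoulli variables with means $1,1/2,\ldots,1/N$. By Chernoff's bound, the window of $z$ contains the endpoints of at least $2b$ steps from $z$, except with probability $O(R^{-1/10})$.

Call $z$ \emph{good} if it has these $2b$ steps, and in addition the $x$-coordinate of each point in its window is at distance at least $w$ from those of all other points of $P_{j+1}$. Given the past, the expected number of pairs of points violating the second condition is at most $2w^2(|P_j|+Rb^j)$. The expectation of $|P_j|$ is at most $Rb^G$. So by \eqref{e:par}, the expected fraction of points of $Z_j$ that are not good is $O(R^{-1/10})$. By Markov's inequality, at least half of them are good except with probability $O(R^{-1/10})$.

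In that case let $Z_{j+1}$ consist of $b^{j+1}$ endpoints of steps from good points, taken inside their windows. Their $x$-coordinates are those of distinct points of $P_{j+1}\setminus P_j$. The left edge of each earlier vertical lane passes through a point of $P_j$. So goodness implies $(*)$ for $Z_{j+1}$. Since $GR^{-1/10}\to0$, the construction w.h.p.\ reaches $Z_G$. All points and windows involved lie in $[0,(G+1)a]^2$, and $(G+1)a=o(t)$.

\medskip\noindent\emph{Step 2: a long step.}
Put $d=R^6/t$, and let $\Gamma$ be the strip $t-d<x<t$. For each $z\in Z_G$ expose the rectangle $(x(z),t-d)\times(y(z),y(z)+w)$. Call $z$ \emph{ready} if this rectangle contains a point, but none of height at most $y(z)+1/t$. The rectangles are disjoint and have area $(1-o(1))R\log n$. Their previously exposed parts contain no points and have area $o(1)$. So the points of $Z_G$ are ready independently, each with probability at least $e^{-1}-o(1)$. W.h.p.\ at least $b^G/4$ of them are ready.

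The sets $\Gamma\cap\{y(z)<y\le y(z)+1/t\}$, for ready $z$, are then disjoint and have total area at least $b^Gd/(4t)\ge R/4$. Expose $\Gamma$ from the bottom up. W.h.p.\ we find a first point $q$ in one of these sets, say the one belonging to $z$. Then $q$ is the lowest point of $\Pi\cap H_z$. Let $p$ be the lowest point of $\Pi\cap H_z$ to the left of $q$, and stop exposing $\Gamma$ at its height. As $z$ is ready, $y(p)<y(z)+w$. We obtain a step from $z$ to $z'=p\vee q$. Here $y(z')=o(t)$, the distance $t-x(z')$ is uniform on $(0,d)$, and $H_{z'}$ is unexposed.

\medskip\noindent\emph{Step 3: completion.}
W.h.p.\ $t-x(z')>\eta:=(\log n)/t$. Run the walk of Lemma \ref{l:walk} from $z'$. Its expected length is $O(\log R)=o(\ell_n)$. By (iv), its endpoint $z''$ w.h.p.\ has height at most $t/2$. By (ii), the number $N'$ of points of $\omega_n$ above $z''$ tends to infinity in probability, and is w.h.p.\ at most $3\log n$. Lemma \ref{l:finish} completes the path with $O(\sqrt{\log n})$ more steps. The total length is $G+o(\ell_n)$.
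\end{proof}

\begin{proof}[Proof of Theorem \ref{t:low}]
Part (a) has just been proved. For (b), put $v=\kappa_1T_1+\phi/2$. By Theorem \ref{t:main}(b) we may assume that $k\le vt/(2T_1)$.

Iterate $\rho_1$ exactly $j=\lfloor(k-\ell_n)/v\rfloor$ times. Then $jT_1\le t/2$ and $\ell_n=O(j)$. W.h.p.\ the total length is $k_0=\kappa_1T_1j+o(j)$, the number of flexible runs is $J=\phi j+o(j)$, and at least $n/10$ points of $\omega_n$ lie above the endpoint $z$. By Lemma \ref{l:unif} and part (a), w.h.p.\ there is a complete path from $z$ of some length $l=(1+o(1))\ell_n$. Now
\[
k-l=vj+o(j)=k_0+J/2+o(j),
\]
so $k_0\le k-l\le k_0+J$. By \eqref{e:flex} there is a path of length $k-l$ from $0$ to $z$. Joining the two paths shows that $\beta_k>0$.
\end{proof}

\section{Concluding Remarks}\label{s:con}

We have located both ends of the range of dimensions in which $X_{2,n}$ has homology, and found the growth rate of its Betti numbers on the scale $\sqrt n$. Several questions remain.

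\begin{itemize}
\item
The constant $\gamma$ and the function $f$ are defined by a variational problem, and the lower bound on $1-\gamma$ given by our proof is extremely small. Can $\gamma$ or $f$ be computed?
\item
By Proposition \ref{p:paths}, $\hd(X_{2,n})$ is a last passage time for paths of empty boxes. Are its fluctuations of order $n^{1/6}$, as they are for the longest increasing subsequence?
\item
For $m\ge3$, the isomorphism \eqref{e:pairs} reduces the homology of $X_{m,n}$ to that of pairs only above dimension of order $n^{1/3}$. Below it, the intersections of $r\ge3$ random linear orders enter. Is the homological dimension of such an intersection asymptotic to a constant times $n^{1/r}$? We know of no substitute for Proposition \ref{p:paths} in that setting.
\end{itemize}

\end{document}
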